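# One determinant suffices: a short proof of the Belitskii–Sergeichuk theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitskii and Sergeichuk proved that all wild quiver and poset problems contain one another, and that the classification of three-valent tensors contains each of them but is contained in none. We give a short proof over an arbitrary field. The main step encodes a matrix pair in a tensor whose nonzero block has determinant $x^n(x+y)^{2n}(x+z)^{3n}(x+y+z)^{4n}$. Unique factorization of this polynomial replaces the rank estimates, the Krull–Schmidt theorem and the theory of regular parts used in the original proof.

## 1. The theorem

Throughout, $k$ is any field, vector spaces are finite-dimensional, and quivers and posets are finite.

### Containment

A *matrix problem* asks to classify, up to a given equivalence $\sim$, systems consisting of a fixed number of spaces and a fixed number of linear maps (matrices) between them.

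A *substitution* $F$ turns one kind of system into another by a rule independent of the dimensions. Each output space is a prescribed direct sum of copies of the input spaces. Each block of each output map is a prescribed noncommutative polynomial in the input maps, with constants standing for scalar maps.

A problem $\mathsf A$ is *contained* in a problem $\mathsf B$, written $\mathsf A\le\mathsf B$, if some substitution $F$ takes objects of $\mathsf A$ to objects of $\mathsf B$ and satisfies
$$A\sim A'\iff F(A)\sim F(A').$$
This is the definition of [BS, §1], with the block sizes made explicit. Substitutions compose, so $\le$ is transitive.

If $\mathsf A\le\mathsf B$, a solution of $\mathsf B$ gives a solution of $\mathsf A$. Indeed, the canonical form of $F(A)$ is a complete invariant of $A$. Choosing one $A$ for each value of this invariant gives canonical objects for $\mathsf A$.

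### The problems

**Quivers.** A representation has a space at each vertex and a linear map for each arrow. Representations are classified up to isomorphism. The quiver with one vertex and two loops gives the problem $\mathsf{Pair}$ of matrix pairs under simultaneous similarity. A problem is *wild* if it contains $\mathsf{Pair}$.

**Posets.** A representation of $(\{1,\dots,t\},\preceq)$ is a block matrix $[A_1|\dots|A_t]$. The admissible operations are elementary row operations, elementary column operations within a strip, and addition of a multiple of a column of $A_i$ to a column of $A_j$ when $i\prec j$.

**Arrays and tensors.** An $m\times n\times q$ array is a list of $m\times n$ *slices* $A_1,\dots,A_q$. Two arrays of the same size are *equivalent* if
$$A'_l=R^{\top}\Bigl(\sum_j t_{jl}A_j\Bigr)S\qquad\text{for all }l, \tag{1}$$
with $R$, $S$ and $T=[t_{jl}]$ invertible.

A *tensor of type* $(p,3-p)$ is an $m\times m\times m$ array. An isomorphism of such tensors is a transformation (1) in which the first $p$ of $R,S,T$ equal an invertible matrix $C$ and the others equal $C^{-\top}$.

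The number of slices of a tensor grows with $m$. As in [BS], we compare tensors with tuples of fixed length by padding with zeros. Put $A_j=0$ for $j>m$. Let $\mathsf{Ten}_p^q$ be the classification of those tensors of type $(p,3-p)$, of all dimensions, that have $A_j=0$ for $j>q$. Such a tensor is recorded as $(A_1,\dots,A_q)$. No restriction is placed on $C$, so this is a subproblem of the full tensor problem.

> **Theorem.** Let $\mathsf A$ be the problem of classifying the representations of any quiver or poset over $k$, and let $p\in\{0,1,2,3\}$.
>
> **(a)** $\mathsf A\le\mathsf{Pair}$. Hence any two wild quiver or poset problems contain each other, and a solution of one gives solutions of all.
>
> **(b)** The classification of tensors of type $(p,3-p)$ contains $\mathsf A$. In fact $\mathsf A\le \mathsf{Ten}_p^3$.
>
> **(c)** That classification is not contained in $\mathsf A$. In fact $\mathsf{Ten}_p^2\not\le\mathsf A$.
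>
> Moreover, (b) holds for $m\times n\times3$ arrays under equivalence, and (c) holds for $m\times n\times2$ arrays under equivalence.

This includes the main theorem [BS, Theorem 1.1] in full.

## 2. Earlier proofs and what is new

The theorem is due to Belitskii and Sergeichuk. The contribution here is the proof.

**Part (a).** Gelfand and Ponomarev [GP] reduced matrix tuples to pairs. Lemma 2 uses the short version of their reduction given in [FGS, Example 1.1], together with the standard vertex projections. I claim no novelty for it.

For posets, [BS, Theorem 3.2] introduces an auxiliary block problem, realizes it through the commutant of Jordan blocks of sizes $1,\dots,t$, and then builds the partial order by an iterative construction. Lemma 1 replaces all of this by one substitution into a star quiver. It rests on the classical correspondence between poset representations and systems of subspaces; see [Si, Chapter 3] and the unitary version in [BFKSY, Lemma 1].

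**Part (b).** The proof in [BS, §4.2] has four stages:

1. Rank inequalities force the matrix $T$ in (1) to be diagonal.
2. The Krull–Schmidt theorem forces $T$ to be scalar and cancels the auxiliary summands.
3. A commutant calculation recovers the pair.
4. A lemma on regular parts of arrays shows that zero padding can be cancelled.

Related later constructions also combine rank estimates with Krull–Schmidt theorems: see [BLS, Lemma 7], [FKPS, Theorem 1] and the much more general result of [FGS]. Grochow and Qiao [GQ] obtain reductions of linear size, again using ranks and a cancellation property.

The main new step here is Lemma 3. I keep two ideas from [BS]: append scalar summands, and place the result in an off-diagonal block. But I start from a strictly triangular pair, which Lemma 2 supplies anyway, and make the first slice of the block the identity. The determinant is then independent of the pair. Its factorization makes $T$ scalar in one step. The argument does not assume that the transforming matrices are invertible, so zero padding needs no separate treatment. The pair is recovered by restriction to a kernel, so no cancellation theorem is needed. To my knowledge this argument is new.

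**Part (c).** The obstruction, compatibility with direct sums, is that of [BS, §4.3]. Here it is applied directly to two $2\times2\times2$ tensors. This removes the dependence on the embedding of arrays into tensors.

The proof below uses only elementary linear algebra and unique factorization in $k[x,y,z]$. It uses none of the cited results.

## 3. The proof

### Posets into quivers

**Lemma 1.** *The problem of a poset on $\{1,\dots,t\}$ is contained in the problem of the star quiver with arrows $j\to0$, $1\le j\le t$.*

*Proof.* Given $A=[A_1|\dots|A_t]$, assign to the arrow $j\to 0$ the matrix
$$B_j=[A_i]_{i\preceq j},$$
formed by placing these strips side by side. Put $U_j=\operatorname{im}B_j$.

A row operation on $A$ is the same row operation on every $B_j$. By transitivity of $\preceq$, an admissible column operation on $A$ either leaves $B_j$ unchanged or is a column operation within $B_j$. So $A\sim A'$ implies $B\sim B'$, and admissible column operations preserve every $U_j$.

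Conversely, let $B\sim B'$. The widths of the $B_j$ determine those of the $A_j$ by induction along $\preceq$, so $A_j$ and $A'_j$ have equal size. After row operations on $A$, we may assume $U_j=U'_j$ for all $j$.

Fix $j$ and put $W=\sum_{i\prec j}U_i$. This is the span of the columns of the strips $A_i$ with $i\prec j$. Modulo $W$, the maps $A_j$ and $A'_j$ are both surjections onto $U_j/W$. Two linear surjections with the same source and target differ by an automorphism of the source: for each map, lift the same basis of the target and complete it by a basis of the kernel. Hence, for some invertible $G$, all columns of $A'_j-A_jG$ lie in $W$.

Admissible column operations therefore turn $A_j$ into $A'_j$ without changing any other strip or any $U_i$. Doing this for each $j$ gives $A\sim A'$. ∎

### Quivers into triangular pairs

**Lemma 2.** *Every quiver problem is contained in the problem of pairs of strictly upper triangular matrices under simultaneous similarity.*

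*Proof.* Given a representation, let $V$ be the direct sum of its vertex spaces. Let $Z_1,\dots,Z_s\in\operatorname{End}V$ be the projections onto the vertex spaces, followed by the arrow maps extended by zero. A bijection $V\to V'$ intertwines the projections exactly when it is a direct sum of bijections at the vertices. So two representations are isomorphic exactly when their tuples $(Z_i)$ and $(Z'_i)$ are similar.

On $V^{s+1}$ define the strictly upper triangular operators
$$X(v_0,\dots,v_s)=(v_1,\dots,v_s,0),\qquad Y(v_0,\dots,v_s)=(Z_1v_1,\dots,Z_sv_s,0).$$
A similarity of the tuples, applied to each summand, is a similarity of these pairs.

Conversely, suppose $GX=X'G$ and $GY=Y'G$ with $G$ invertible. Then $G$ maps $\ker X^i$, the sum of the first $i$ summands, onto $\ker X'^{\,i}$. So $G$ is block upper triangular, with invertible diagonal blocks $G_0,\dots,G_s$. The $(i-1,i)$ blocks of the two equations read
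$$G_{i-1}=G_i,\qquad G_{i-1}Z_i=Z'_iG_i.$$
Thus $G_0$ is a similarity of the tuples. ∎

### Triangular pairs into tensors

**Lemma 3.** *The problem of strictly upper triangular pairs under simultaneous similarity is contained in $\mathsf{Ten}_p^3$ for each $p$, and in the equivalence problem for arrays with three slices.*

*Proof.* Let $X,Y$ be strictly upper triangular of size $n$. The case $n=0$ is trivial, so let $n\ge1$. Put
$$M=X\oplus I_{2n}\oplus 0_{3n}\oplus I_{4n},\qquad N=Y\oplus 0_{2n}\oplus I_{3n}\oplus I_{4n}.$$
For a column of indeterminates $u=(x,y,z)^\top$, let $L(u)=xI+yM+zN$. This matrix is triangular, so
$$\det L(u)=\ell_1^{\,n}\ell_2^{\,2n}\ell_3^{\,3n}\ell_4^{\,4n},\qquad
(\ell_1,\ell_2,\ell_3,\ell_4)=(x,\ x+y,\ x+z,\ x+y+z). \tag{2}$$
Define three slices by
$$H(u)=xH_1+yH_2+zH_3=\begin{bmatrix}0&0&0\\0&0&L(u)\\0&0&0\end{bmatrix},$$
where the diagonal blocks have sizes $3n,10n,10n$. With all further slices zero, this is a tensor $H$ of dimension $23n$. The rule $(X,Y)\mapsto(H_1,H_2,H_3)$ is a substitution. Primes will denote the objects built from a second pair $(X',Y')$.

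*Similar pairs give isomorphic tensors.* Extending a similarity by $I_{9n}$ gives $L'=G^{-1}LG$ for some $G$. Take $C=I_{3n}\oplus C_2\oplus C_3$. Then $R,S,T$ are block diagonal with first block $I_{3n}$. So $T$ changes no slice, and (1) replaces $L$ by $R_{22}^\top LS_{33}$. Here $R_{22}$ is $C_2$ or $C_2^{-\top}$, and $S_{33}$ is $C_3$ or $C_3^{-\top}$, according to $p$. Choose $C_2$ and $C_3$ so that $R_{22}^\top=G^{-1}$ and $S_{33}=G$. This carries $H$ to $H'$. The same $R,S$, with $T=I_3$, give an equivalence of the three-slice arrays.

*Equivalent arrays give similar pairs.* Suppose (1) carries $H$ to $H'$, viewed either as cubical arrays or as three-slice arrays. In particular $n=n'$. Let $T_0$ be the upper left $3\times3$ corner of $T$. Only the first three slices are nonzero, so $H'(u)=R^\top H(T_0u)S$. The $(2,3)$ block of this equation is
$$L'(u)=P\,L(T_0u)\,Q \tag{3}$$
for constant square matrices $P,Q$. We do not assume that $P$, $Q$ or $T_0$ is invertible.

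Take determinants in (3). By (2),
$$\prod_{i=1}^4\ell_i(u)^{in}=\det(PQ)\prod_{i=1}^4\ell_i(T_0u)^{in}\qquad\text{in }k[x,y,z].$$
The left side has four pairwise nonproportional prime factors. By unique factorization, the four linear forms on the right are these factors, up to order and nonzero scalars. The exponents are distinct, so the order is unchanged:
$$\ell_i(T_0u)=c_i\,\ell_i(u),\qquad c_i\in k^\times .$$
The relation $\ell_4=\ell_2+\ell_3-\ell_1$ now gives
$$c_4(\ell_2+\ell_3-\ell_1)=c_2\ell_2+c_3\ell_3-c_1\ell_1.$$
Since $\ell_1,\ell_2,\ell_3$ are a basis of the linear forms, all $c_i$ equal one scalar $c$, and $T_0=cI$.

Comparing coefficients of $x$ in (3) gives $cPQ=I$. The coefficients of $y$ and $z$ then give
$$M'=Q^{-1}MQ,\qquad N'=Q^{-1}NQ.$$
Finally, $X^n=Y^n=0$, so $\ker M^n\cap\ker N^n$ is exactly the first summand $k^n$. The same holds for $M',N'$. Hence $Q$ maps this summand onto itself, and its restriction is a similarity between $(X',Y')$ and $(X,Y)$. ∎

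### No reverse containment

**Lemma 4.** *Neither $\mathsf{Ten}_p^2$ nor the equivalence problem for arrays with two slices is contained in a quiver or poset problem.*

*Proof.* Suppose $F$ is such a containment. Direct sums of tuples are taken matrix by matrix. Polynomials in block diagonal matrices are evaluated block by block, so $F(A\oplus B)$ and $F(A)\oplus F(B)$ differ only by reordering the basis of each space. For quivers and posets such a reordering is an isomorphism, and direct sums respect isomorphism. Therefore $A\sim B$ implies
$$F(A\oplus A)\sim F(A)\oplus F(A)\sim F(A)\oplus F(B)\sim F(A\oplus B),$$
and hence $A\oplus A\sim A\oplus B$.

Now take
$$A=(E_{11},0),\qquad B=(0,E_{22}),$$
where $E_{11},E_{22}$ are $2\times2$ matrix units. Swapping the two basis vectors carries $A$ to $B$ for every $p$, because a permutation matrix satisfies $C=C^{-\top}$. But the slices of $A\oplus A$ span a space of dimension $1$, and those of $A\oplus B$ span a space of dimension $2$. This dimension is invariant under (1), a contradiction. ∎

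### Proof of the theorem

Lemmas 1 and 2 show that $\mathsf A$ is contained in the problem of strictly upper triangular pairs, and so in $\mathsf{Pair}$. If $\mathsf B$ is wild, then $\mathsf A\le\mathsf{Pair}\le\mathsf B$, and solutions transfer as explained in §1. This proves (a). Composing the same substitutions with that of Lemma 3 proves (b). Lemma 4 is (c). Lemmas 3 and 4 also give the statements about arrays. ∎

## 4. A remark on conventions

Part (c) does not depend on our way of padding. In [BS], an array is placed in the $(1,2,3)$ block of a larger zero cube. With that padding, a coordinate permutation still carries $A$ to $B$, and the dimension of the span of the slices is unchanged. So Lemma 4 applies as written.

One could instead treat each dimension $m$ as a separate problem on $m$-tuples, with its own substitution. Containment then fails already for $m=2$. The tensors $(E_{11},0)$ and $(E_{22},0)$ are the direct sums, in the two orders, of the $1\times1$ pairs $(1,0)$ and $(0,0)$. So every substitution sends them to isomorphic quiver or poset representations. Yet they are not isomorphic tensors. By (1), an isomorphism would make the first rows of $S$ and $T$ nonzero multiples of $(0,1)$ and $(1,0)$, respectively. But these rows are equal if $T=S$, and have dot product $1$ if $T=S^{-\top}$.

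## References

Statement numbers refer to the arXiv versions.

**[BS]** G. R. Belitskii, V. V. Sergeichuk, *Complexity of matrix problems*, Linear Algebra Appl. 361 (2003), 203–222. arXiv:0709.2488.

**[BLS]** G. Belitskii, R. Lipyanski, V. V. Sergeichuk, *Problems of classifying associative or Lie algebras and triples of symmetric or skew-symmetric matrices are wild*, Linear Algebra Appl. 407 (2005), 249–262. arXiv:0709.2463.

**[BFKSY]** V. M. Bondarenko, V. Futorny, T. Klimchuk, V. V. Sergeichuk, K. Yusenko, *Systems of subspaces of a unitary space*. arXiv:1208.5414.

**[FGS]** V. Futorny, J. A. Grochow, V. V. Sergeichuk, *Wildness for tensors*, Linear Algebra Appl. 566 (2019), 212–244. arXiv:1810.09219.

**[FKPS]** V. Futorny, T. Klymchuk, A. P. Petravchuk, V. V. Sergeichuk, *Wildness of the problems of classifying two-dimensional spaces of commuting linear operators and certain Lie algebras*, Linear Algebra Appl. 536 (2018), 201–209. arXiv:1709.10334.

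**[GP]** I. M. Gelfand, V. A. Ponomarev, *Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space*, Funct. Anal. Appl. 3 (1969), 325–326.

**[GQ]** J. A. Grochow, Y. Qiao, *On the complexity of isomorphism problems for tensors, groups, and polynomials IV: linear-length reductions and their applications*. arXiv:2306.16317.

**[Si]** D. Simson, *Linear Representations of Partially Ordered Sets and Vector Space Categories*, Gordon and Breach, 1992.
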